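\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf\Large The semi-inducibility of all paths with one color change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_{\ell,k}$ be the red-blue path in which $\ell$ red edges are followed by
$k$ blue edges. Deng recently found the semi-inducibility of the four-vertex
path $P_{1,2}$. We extend this theorem to all $\ell,k\ge1$. If $\ell,k\ge2$,
then every extremal graphon is a clique with isolated vertices or the
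complement of one. If $\ell=1$ and $k\ne2$, then regular graphs are extremal.
For $\ell=k\ge2$ we also determine the maximum at every edge density, which
proves a conjecture of Balogh, Lidick\'y, Mubayi, Pfender and Volec. The proofs
compare walk counts with the Perron eigenfunctions of the two colors.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Pippenger and Golumbic~\cite{PG} asked how many induced copies of a given graph
a large graph can contain. Basit, Granet, Horsley, K\"undgen and
Staden~\cite{Basit} proposed a version in which only some pairs are prescribed.
Let $H$ be a graph with red and blue edges. For a graph $G$, let $N(H,G)$ count
the injections $V(H)\to V(G)$ that take red edges to edges and blue edges to
non-edges. The \emph{semi-inducibility} of $H$ is
\[
 I(H):=\lim_{n\to\infty}\max_{|V(G)|=n}\frac{N(H,G)}{n^{|V(H)|}}.
\]
The \emph{profile} $I(H,\beta)$ is the largest limit of the same ratio along
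graph sequences whose edge density tends to $\beta$.

Alternating paths were treated in~\cite{Basit} and by Chen, Clemen and
Noel~\cite{CCN}. At the other extreme are the paths that change color only
once. Write $P_{\ell,k}$ for the path with $\ell$ red edges followed by $k$
blue edges. Complementation gives $I(P_{\ell,k})=I(P_{k,\ell})$. The path
$H_3=P_{1,2}$ was the one non-complete four-vertex graph not settled by
Bodn\'ar and Pikhurko~\cite{BP}. Deng~\cite[Theorem~1.1]{Deng} confirmed their
conjectured value: $I(P_{1,2})=p_*=0.150083\ldots$, where
\[
 p_*:=\max\bigl\{\beta(1-\beta)-a^3(1-a)-(1-a)x^2(1-x):\
 \tfrac12\le a\le1,\ 0\le x\le1-a,\ \beta=a^2+(1-a)x\bigr\}.
\]
The value is attained by a clique together with a disjoint regular graph.

Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{BLMPV} determined the
profile of $P_{2,2}$. They conjectured \cite[Conjecture~1]{BLMPV} that, for all
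$\ell\ge2$, the value $I(P_{\ell,\ell},\beta)$ is attained by a clique with
isolated vertices or by its complement. For monochromatic paths with an even
number of edges, the corresponding statement is due to Ahlswede and
Katona~\cite{AK} (two edges), Nagy~\cite{Nagy} (four edges), and Yang and
Zeng~\cite{YZ} (the general case).

In this paper we determine $I(P_{\ell,k})$ for all $\ell$ and $k$, and we prove
the conjecture of~\cite{BLMPV}. To describe the constructions, define
polynomials by
\begin{equation}\label{eq:U}
 U_{-1}=0,\qquad U_0=1,\qquad
 U_{j+1}(t)=(1-t)U_j(t)+t(1-t)U_{j-1}(t).
\end{equation}
Let $G$ consist of a clique on $(a+o(1))n$ vertices and $(1-a+o(1))n$ isolated
vertices. A clique vertex starts $(U_k(a)+o(1))n^k$ blue walks with $k$ edges.
Hence the limiting density of $P_{\ell,k}$ in $G$ is
\begin{equation}\label{eq:F}
 F_{\ell,k}(a):=a^{\ell+1}U_k(a)
 =a^{\ell+1}\sum_{0\le j\le k/2}\binom{k-j}{j}a^j(1-a)^{k-j},
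\end{equation}
and in the complement of $G$ it is $F_{k,\ell}(a)$. We call the limit graphons
$\one_{A\times A}$ and $1-\one_{A\times A}$, where $|A|=a$, a \emph{clique} and
a \emph{co-clique} of measure $a$.

\begin{theorem}\label{thm:main}
Let $1\le\ell\le k$. Then
\[
 I(P_{\ell,k})=
 \begin{cases}
 \displaystyle\max_{0\le a\le1}\max\{F_{\ell,k}(a),F_{k,\ell}(a)\},
   &\ell\ge2,\\[2mm]
 k^k/(k+1)^{k+1},&\ell=1,\ k\ne2,\\[1mm]
 p_*,&\ell=1,\ k=2.
 \end{cases}
\]
In the first case every extremal graphon is a clique or a co-clique, and for
$\ell=2$ the value is $(k+1)^{k+1}/(k+2)^{k+2}$. In the second case
asymptotically $n/(k+1)$-regular graphs are extremal.
\end{theorem}

The third case is Deng's theorem. We quote it, and no other part of the paper
depends on it. Since $p_*>4/27$, the path $H_3$ is, up to exchanging colors,
the only path with one color change for which no regular graph, clique or
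co-clique is extremal. Neither term in the first case can be dropped: numerically,
the clique is better for $P_{3,4}$ and the co-clique is better for $P_{3,5}$.

\begin{theorem}\label{thm:profile}
For every $\ell\ge2$ and every $\beta\in[0,1]$,
\[
 I(P_{\ell,\ell},\beta)
 =\max\bigl\{F_{\ell,\ell}(\sqrt\beta),\,F_{\ell,\ell}(\sqrt{1-\beta})\bigr\},
\]
and every extremal graphon is a clique or a co-clique.
\end{theorem}

We expect the same two constructions to give the whole profile for unequal
$\ell,k\ge2$ as well, but we do not prove this.

Section~\ref{sec:preliminary} derives recursive bounds for walks from the Perron
eigenfunctions, and estimates the loss in these bounds. In
Section~\ref{sec:clique} we compare an arbitrary graphon with a clique of the
same edge density, or with a clique and a co-clique of the same blue spectral
radius. Theorem~\ref{thm:profile} is proved in Section~\ref{sec:profile} and
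Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section{Preliminary}\label{sec:preliminary}

\subsection{Graphons and cliques}

Let $W$ be a graphon, that is, a symmetric measurable map
$[0,1]^2\to[0,1]$. Let $R$ and $B$ be the integral operators on $L^2[0,1]$ with
kernels $W$ and $1-W$. They are compact and self-adjoint, they preserve
nonnegativity, and $(R+B)\phi=\int\phi$. Relations between functions are meant
almost everywhere. Put
\[
 u_i:=R^i\one,\qquad v_i:=B^i\one,\qquad r_i:=\int u_i,\qquad
 p:=r_1,\qquad q:=1-p,\qquad \Phi_{\ell,k}:=\ip{u_\ell}{v_k}.
\]
Thus $\Phi_{\ell,k}$ is the density of $P_{\ell,k}$ in $W$. It is a linear
combination of homomorphism densities. Every growing graph sequence has a
subsequence whose homomorphism densities converge to those of a graphon, and
every graphon is such a limit~\cite{LS}. Non-injective maps are negligible, so,
as in~\cite{Deng},
\[
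 I(P_{\ell,k})=\max_W\Phi_{\ell,k},\qquad
 I(P_{\ell,k},\beta)=\max_{W:\,p=\beta}\Phi_{\ell,k}.
\]

For $0<t<1$, let $\hat t$ be the positive root of
\begin{equation}\label{eq:conjugate}
 x^2-(1-t)x-t(1-t)=0,
\end{equation}
and put $s_t:=t+\hat t$, $\alpha_t:=t/s_t$ and $\psi(t):=t^2(1-t)$. The other
root of \eqref{eq:conjugate} is $1-s_t$.

\begin{lemma}\label{lem:conjugate}
The map $t\mapsto\hat t$ is a decreasing involution of $(0,1)$ fixing $2/3$,
and $\alpha_t$ increases with $t$. If $t\le1/\sqrt2$, then $\alpha_t<8/15$ and
$\hat t>0.62$. Moreover,
\begin{equation}\label{eq:identities}
\begin{gathered}
 s_t(1-t)=\hat t^{\,2},\qquad t\hat t=s_t(s_t-1),\qquad
 s_t-1=\alpha_t\hat t\le\tfrac13,\\
 (s_t-1)^2=1-t^2-\hat t^{\,2}=(1-t)(1-\hat t),\qquad
 \psi(t)=\psi(\hat t)=s_t(s_t-1)^2,
\end{gathered}
\end{equation}
and, for $k\ge0$,
\begin{equation}\label{eq:U-closed}
 U_k(t)=\hat t^{\,k}\,\frac{1-(-\alpha_t)^{k+1}}{1+\alpha_t}\le\hat t^{\,k},
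 \qquad
 U_{k+2}(t)=(s_t-1)^2U_k(t)+\frac{\hat t^{\,k+3}}{s_t}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:conjugate} says that $t^2+t\hat t+\hat t^{\,2}=t+\hat t$.
Dividing by $s_t^2$ gives $1/s_t=1-\alpha_t+\alpha_t^2\ge3/4$. Hence
$t=\varphi(\alpha_t)$ and $\hat t=\varphi(1-\alpha_t)$, where
$\varphi(x)=x/(1-x+x^2)$ is an increasing bijection of $(0,1)$. The first two
sentences follow, since $\varphi(1/2)=2/3$,
$\varphi(8/15)=120/169>1/\sqrt2$ and $\varphi(7/15)=105/169>0.62$. The
identities in \eqref{eq:identities} follow by rearranging the same symmetric
equation. The characteristic roots of \eqref{eq:U} are $\hat t$ and
$-\alpha_t\hat t$, which gives the formula for $U_k$. The last identity follows
from this formula and $\hat t/s_t=1-\alpha_t$.
\end{proof}

\subsection{Perron eigenfunctions}

Assume $0<p<1$, and let $\lambda$ and $\mu$ be the operator norms of $R$ and
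$B$. As the kernels are nonnegative, there are $f,g\ge0$ with
\[
 Rf=\lambda f,\qquad Bg=\mu g,\qquad \int f=\int g=1.
\]
Testing against $\one$ gives $\lambda\ge p$ and $\mu\ge q$. From
$(R+B)\phi=\int\phi$ we get
\begin{equation}\label{eq:fg}
 Bf=\one-\lambda f\ge0,\qquad Rg=\one-\mu g\ge0,\qquad
 \ip fg=\frac1{\lambda+\mu}.
\end{equation}
The operator $R+\mu=(R+B)+(\mu-B)$ is positive semidefinite, and so is
$B+\lambda$. Put
\[
 X:=p-\lambda^2,\qquad Y:=q-\mu^2.
\]
Since $\iint(1-W)^2\le q$, the restriction of $B$ to $g^\perp$ has squared
Hilbert--Schmidt norm at most $Y$. The same holds for $R$, $f^\perp$ and $X$.
In particular $X,Y\ge0$. Finally, define
\[
 \gamma_i:=\ip{u_i}{g},\qquad L_i:=\ip{u_i}{BRg}\ge0.
\]

\begin{lemma}\label{lem:walks}
For $i\ge0$,
\begin{equation}\label{eq:pointwise}
 v_i\ge\mu^{i+1}g,\qquad v_{i+2}\le qv_i,\qquad
 v_{i+2}\le Yv_i+\mu^{i+3}g,
\end{equation}
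and the same holds with $(u,\lambda,f,p,X)$ in place of $(v,\mu,g,q,Y)$.
Moreover $\gamma_0=1$, $\gamma_1=1-\mu$, $L_0=Y$, $L_{i+2}\le pL_i$, and
\begin{gather}
 \Phi_{i,k}\le Y\Phi_{i,k-2}+\mu^{k+1}\gamma_i\qquad(k\ge2),
 \label{eq:recursion}\\
 \Phi_{i,0}=r_i=\gamma_{i+1}+\mu\gamma_i,\qquad
 \Phi_{i,1}=\mu^2\gamma_i+L_i,\label{eq:initial}\\
 \gamma_{i+2}=(1-\mu)r_i-L_i
 =U_{i+2}(\mu)-\sum_{j=0}^{i}U_{i-j}(\mu)L_j.\label{eq:gamma}
\end{gather}
If $W$ is a clique of measure $a$, then $\mu=\hat a$, $Y=(s_a-1)^2$, $L_i=0$
for $i\ge1$, and \eqref{eq:recursion} is an equality.
\end{lemma}

\begin{proof}
The first two inequalities follow by applying $B^i$ to $\one\ge\mu g$ and to
$v_2\le\int v_1=q$. By \eqref{eq:fg},
\begin{equation}\label{eq:z}
 z:=BRg=v_1-\mu^2g=(1-\mu)\one-R^2g.
\end{equation}
Thus $L_0=\int z=Y$, and
\begin{equation}\label{eq:h}
 0\le h:=Rz=Y\one-Bz=Y\one+\mu^3g-v_2.
\end{equation}
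Applying $B^i$ gives the third inequality, and hence \eqref{eq:recursion}. The
red versions follow by symmetry, and $u_{i+2}\le pu_i$ gives
$L_{i+2}\le pL_i$.

Pairing $u_i$ with $Rg=\one-\mu g$ and with the two expressions in \eqref{eq:z}
gives \eqref{eq:initial} and the first equality in \eqref{eq:gamma}. Therefore
$\gamma_{i+2}=(1-\mu)\gamma_{i+1}+\mu(1-\mu)\gamma_i-L_i$, and the second
equality follows from \eqref{eq:U} by induction.

For the clique on a set $A$ of measure $a$, the function equal to $1-a$ on $A$
and to $\hat a$ elsewhere is a positive eigenfunction of $B$ with eigenvalue
$\hat a$. So $\mu=\hat a$, and \eqref{eq:identities} gives $Y$. Also $RBR=0$,
so $h=0$ and $L_i=\ip{u_{i-1}}h=0$ for $i\ge1$.
\end{proof}

We record the first two cases of \eqref{eq:gamma}:
\begin{equation}\label{eq:gamma23}
 \gamma_2=1-\mu-Y=p-\mu(1-\mu),\qquad \gamma_3=(1-\mu)p-L_1.
\end{equation}

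\begin{lemma}\label{lem:measure}
There is a probability measure $\nu$ on the spectrum of $R$ such that, for
$i\ge0$,
\[
 \gamma_i=\int t^i\dd\nu,\qquad
 \Phi_{i,1}=\int t^i(1-t)(\mu+t)\dd\nu,\qquad
 \Phi_{i,2}=\int t^i(q-t+t^2)(\mu+t)\dd\nu.
\]
On its support, $t\ge-\mu$ and $|t|\le\lambda\le\sqrt p$.
\end{lemma}

\begin{proof}
Let $\nu$ be $\mu+t$ times the spectral measure of $R$ at the vector $g$. It is
nonnegative because $R+\mu$ is positive semidefinite. Since $(R+\mu)g=\one$,
every polynomial $Q$ satisfies $\int Q\dd\nu=\ip{Q(R)\one}{g}$ and
$\int Q(t)(\mu+t)\dd\nu=\ip{Q(R)\one}{\one}$. Now use $v_1=(1-R)\one$ and
$v_2=(q-R+R^2)\one$.
\end{proof}

Call $W$ \emph{generic} if it is neither a clique nor a co-clique. A generic
graphon has $0<p<1$. The next lemma collects what we need about the loss $L_1$.

\begin{lemma}\label{lem:loss}
Put $a:=\hat\mu$ and $Z:=\lambda^2\mu^2/(\lambda+\mu)$.
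\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
 \item If $W$ is generic, then $Y>0$ and $L_1>0$.
 \item $L_2\ge(1-\mu)L_1$.
 \item $\lambda^2+\lambda\mu+\mu^2\le\lambda+\mu$, and
 $Z\le\psi(\mu)-\frac{1-a}{a}L_1$.
 \item If $a^2\le p$, then $2(1-a)L_1\ge Y(p-a^2)$.
\end{enumerate}
\end{lemma}

The first inequality in (iii) is of Nordhaus--Gaddum type. Its consequence
$\lambda+\mu\le4/3$ is a theorem of Terpai~\cite{Terpai}.

\begin{proof}
(i) If $Y=0$, then $B$ has rank one and $\iint(1-W)^2=q$. So $1-W$ is a
$0/1$-valued multiple of $g(x)g(y)$, and $W$ is a co-clique. Suppose $Y>0$ and
$L_1=0$. Then $z\ne0$ and $u_1z=0$, so $O:=\{u_1=0\}$ has positive measure.
The points of $O$ are joined in blue to everything. Hence $\mu g=1$ on $O$, and
then $g>0$ everywhere. It follows that $Rg>0$ on $O^c$. Now
$\ip{u_1}{BRg}=0$ forces $W=1$ on $O^c\times O^c$, so $W$ is a clique.

(ii) Write $\one=wg+e$ with $e\perp g$. Then $w=\|g\|_2^{-2}$ and
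$\|e\|_2^2=1-w$. By \eqref{eq:h},
\[
 h=\zeta g+(Y-B^2)e,\qquad \zeta:=\mu^3-w(\mu^2-Y)=w\ip hg\ge0.
\]
Expand $e=\sum_je_j$ into nonzero orthogonal eigenfunctions of $B$ in
$g^\perp$, with eigenvalues $t_j\le\mu$. Put
$\rho_j:=(Y-t_j^2)\|e_j\|_2^2\ge0$. Then
\[
 L_1=\ip{\one}{h}=\zeta+\sum_j\rho_j,\qquad
 L_2=\ip{(1-B)\one}{h}=(1-\mu)\zeta+\sum_j(1-t_j)\rho_j\ge(1-\mu)L_1.
\]

(iii) From $(B+\lambda)f=\one$ we get $(\lambda+t_j)\ip f{e_j}=\|e_j\|_2^2$.
As $B+\lambda$ is positive semidefinite, $\lambda+t_j>0$. Using \eqref{eq:z},
\[
 \lambda\Bigl(1-\mu-\frac{\lambda^2}{\lambda+\mu}\Bigr)
 =\lambda\ip fz=\ip fh
 =\frac{\zeta}{\lambda+\mu}+\sum_j\frac{\rho_j}{\lambda+t_j}
 \ge\frac{L_1}{\lambda+\mu}\ge0.
\]
This gives the first inequality, which is equivalent to $\lambda\le a$.
Multiplying by $\mu^2/\lambda$ gives
\[
 \psi(\mu)-Z\ge\frac{\mu^2L_1}{\lambda(\lambda+\mu)}
 \ge\frac{\mu^2L_1}{a(a+\mu)}=\frac{1-a}{a}L_1.
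\]

(iv) Put $y:=\sqrt Y$ and $\tau:=\ip e{Be}=q-w\mu$. By \eqref{eq:identities},
\begin{equation}\label{eq:gap}
 p-a^2=(a+\mu-1)^2-Y=(1-a)(1-\mu)-Y.
\end{equation}
So the hypothesis gives $\mu-y\ge1-a>0$. If $e\ne0$, write $B$ in an
orthonormal basis of $g^\perp$ that starts with $e/\|e\|_2$. The first row and
column contribute $2\|Be\|_2^2/(1-w)-\tau^2/(1-w)^2$ to the squared
Hilbert--Schmidt norm. Since $|\tau|\le y(1-w)$, we obtain
\[
 2\|Be\|_2^2\le Y(1-w)+y|\tau|.
\]
This also holds if $e=0$. As $L_1=\zeta+Y(1-w)-\|Be\|_2^2$ and $\zeta\ge0$,
\[
 2L_1\ge\zeta+Y(1-w)-y|\tau|=Y(1-\mu)+\mu\tau-y|\tau|.
\]
If $\tau\ge0$, the last two terms have nonnegative sum. If $\tau<0$, then
$0\le\mu\zeta=Y^2+(\mu^2-Y)\tau$ gives
$(\mu+y)|\tau|\le Y^2/(\mu-y)\le Y^2/(1-a)$. In both cases
$2L_1\ge Y(1-\mu)-Y^2/(1-a)$, which is (iv) by \eqref{eq:gap}.
\end{proof}

\section{Proof of the clique bounds}\label{sec:clique}

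In this section $W$ is generic and $q\ge1/2$. We do not assume $\ell\le k$. Put
$c:=\sqrt p$ and $\alpha:=\alpha_c$. Lemma~\ref{lem:conjugate} gives
\begin{equation}\label{eq:constants}
 \alpha<\tfrac8{15},\qquad \hat c>0.62,\qquad
 q-\hat c^{\,2}=(s_c-1)^2=\alpha^2\hat c^{\,2}\le\tfrac19.
\end{equation}
The clique with the same edge density as $W$ has blue spectral radius $\hat c$.
We shall distinguish the cases $\mu<\hat c$ and $\mu\ge\hat c$.

\begin{lemma}\label{lem:two-blue}
For $\ell\ge0$ we have
$\Phi_{\ell,2}\le\max\{\mu,\hat c\}^2\int|t|^\ell\dd\nu$.
\end{lemma}

\begin{proof}
Let $\rho:=\max\{\mu,\hat c\}\ge q$. Since $q-t+t^2>0$, by
Lemma~\ref{lem:measure} it suffices to show that
\[
 K(t):=(q-t+t^2)(\rho+t)-\rho^2=t^2(t+\rho-1)-(\rho-q)(\rho+t)
\]
is nonpositive on $[-\rho,c]$. This is clear for $t\le0$. For $t>0$ the
function $K(t)/t^2$ is increasing, and $K(c)=(1-c)(\rho+c)-\rho^2\le0$ because
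$\rho\ge\hat c$.
\end{proof}

\subsection{Small blue spectral radius}

\begin{lemma}\label{lem:small}
Suppose $\mu<\hat c$. If $\ell\ge3$ and $k\ge2$, or if $\ell=k=2$, then
$\Phi_{\ell,k}<F_{\ell,k}(c)$.
\end{lemma}

\begin{proof}
Since $1/2\le\mu<\hat c$, equations \eqref{eq:gamma23} and
\eqref{eq:identities} give $\gamma_2<p-\hat c(1-\hat c)=c^3/s_c$. Hence
\begin{equation}\label{eq:moments}
 \int|t|^j\dd\nu\le c^{j-2}\gamma_2<\frac{c^{j+1}}{s_c}\qquad(j\ge2).
\end{equation}
For $k=2$, Lemma~\ref{lem:two-blue} now gives
$\Phi_{\ell,2}<c^{\ell+1}\hat c^{\,2}/s_c=c^{\ell+1}(1-c)=F_{\ell,2}(c)$.

Let $k=3$ and $\ell\ge3$. By \eqref{eq:recursion} and Lemma~\ref{lem:measure},
\[
 \Phi_{\ell,3}\le\int|t|^\ell\bigl(Y(1-t)(\mu+t)+\mu^4\bigr)\dd\nu.
\]
Put $Y_1:=q-\hat c^{\,2}$, so that $Y-Y_1=\hat c^{\,2}-\mu^2$. As $\mu\ge1/2$,
\[
 (1-t)(\mu+t)\le\frac{(1+\mu)^2}4\le\mu^2+\frac5{16}\le\mu^2+\hat c^{\,2}.
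\]
So the bracket in the integral is at most
$Q(t):=Y_1(1-t)(\hat c+t)+\hat c^{\,4}$, and $Q(t)\le Q(|t|)$. For
$0\le t\le c$ we have $3t^2\le3/2$, so \eqref{eq:constants} gives
\[
 (tQ(t))'=Y_1\bigl(\hat c+2(1-\hat c)t-3t^2\bigr)+\hat c^{\,4}
 \ge\hat c^{\,4}-Y_1>0.
\]
Thus $|t|Q(t)\le cQ(c)=cq\hat c^{\,2}$ on the support of $\nu$. By
\eqref{eq:moments} with $j=\ell-1$,
\[
 \Phi_{\ell,3}<c^{\ell+1}q(1-c)=F_{\ell,3}(c).
\]

For $k\ge4$ we use induction. Equations \eqref{eq:recursion} and
\eqref{eq:moments} give
$\Phi_{\ell,k}<c^{\ell+1}\bigl(YU_{k-2}(c)+\mu^{k+1}/s_c\bigr)$. With
$\xi:=\mu/\hat c<1$, it follows from \eqref{eq:U-closed} that
\[
 \Phi_{\ell,k}-F_{\ell,k}(c)
 <\frac{c^{\ell+1}\hat c^{\,k+1}}{s_c}
 \left((1-\xi^2)\frac{1-(-\alpha)^{k-1}}{1-\alpha^2}-(1-\xi^{k+1})\right).
\]
Here $1-\xi^{k+1}\ge(1-\xi^2)(1+\xi^2)$, and the fraction in the bracket is at
most $(1+\alpha^3)/(1-\alpha^2)=1+\alpha^2/(1-\alpha)$. Finally,
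\[
 \xi^2\ge\frac{q^2}{\hat c^{\,2}}=q(1+\alpha^2)
 \ge\frac{1+\alpha^2}2\ge\frac{\alpha^2}{1-\alpha},
\]
because $\alpha+\alpha^2+\alpha^3<1$ for $\alpha<8/15$. So the bracket is
nonpositive.
\end{proof}

\subsection{Large blue spectral radius}

\begin{lemma}\label{lem:large}
Suppose $\mu\ge\hat c$. If $\ell,k\ge3$, then
$\Phi_{\ell,k}<\max\{F_{k,\ell}(\mu),F_{\ell,k}(\hat\mu)\}$.
\end{lemma}

\begin{proof}
Write $a:=\hat\mu\le c$, $s:=a+\mu$, $Y_0:=(s-1)^2$ and $U_j:=U_j(\mu)$. By
Lemma~\ref{lem:conjugate} and \eqref{eq:gap},
\[
 \frac sa>\frac{15}8,\qquad Y_0-Y=p-a^2,\qquad
 0<Y\le Y_0=\frac{a^2\mu^2}{s^2}\le\min\Bigl\{\frac19,\frac{\mu^2}2\Bigr\}.
\]
By \eqref{eq:gamma}, $\gamma_\ell=U_\ell-YU_{\ell-2}-\Lambda$, where
$\Lambda:=\sum_{j=1}^{\ell-2}U_{\ell-2-j}L_j$. The recurrence \eqref{eq:U}
gives
\[
 U_{\ell-3}+(1-\mu)U_{\ell-4}-2U_{\ell-2}
 =(2\mu-1)\bigl(U_{\ell-3}-(1-\mu)U_{\ell-4}\bigr)\ge0.
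\]
So Lemma~\ref{lem:loss}(i), (ii) and (iv) yield
\begin{equation}\label{eq:Lambda}
 \Lambda\ge2U_{\ell-2}L_1>0,\qquad (1-a)\Lambda\ge U_{\ell-2}Y(Y_0-Y).
\end{equation}

Let $m:=\lceil k/2\rceil\ge2$. Put $\varepsilon:=0$ for odd $k$ and
$\varepsilon:=1$ for even $k$, and define
\[
 S(t):=\sum_{j=0}^{m-1}\mu^{k+1-2j}t^j,\qquad
 \Psi(t):=S(t)(U_\ell-tU_{\ell-2})+\varepsilon a^{\ell+1}t^m.
\]
Iterating \eqref{eq:recursion} and using \eqref{eq:initial}, we obtain
\begin{equation}\label{eq:iterated}
 \Phi_{\ell,k}\le S(Y)\gamma_\ell+
 \begin{cases}Y^{m-1}L_\ell,&k\text{ odd},\\ Y^mr_\ell,&k\text{ even}.\end{cases}
\end{equation}
The clique of measure $a$ has the same $\mu$, has $Y=Y_0$ and $L_j=0$ for
$j\ge1$, and attains equality in \eqref{eq:iterated}. Hence
$\Psi(Y_0)=F_{\ell,k}(a)$. Also $\Psi(0)=F_{k,\ell}(\mu)$.

We next bound the last term in \eqref{eq:iterated}. For odd $k$ we use
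$L_\ell\le pL_{\ell-2}\le p\Lambda$. For even $k$, \eqref{eq:gamma} gives
$(1-\mu)r_\ell\le U_{\ell+2}-YU_\ell$. The clique of measure $a$ attains
equality here, so $(1-\mu)a^{\ell+1}=U_{\ell+2}-Y_0U_\ell$. Moreover,
$U_\ell\le(1-\mu^2)U_{\ell-2}$, which is the inequality $u_\ell\le pu_{\ell-2}$
for the co-clique of measure $\mu$. Therefore
\[
 Y(r_\ell-a^{\ell+1})\le(1+\mu)U_{\ell-2}Y(Y_0-Y)
 \le(1+\mu)(1-a)\Lambda=\frac{(1+\mu)\mu^2}{s}\Lambda.
\]
Since $S(Y)\ge\mu^{k-1}q$ and $Y^{m-1}\le\mu^{2m-4}Y$, both cases give
\begin{equation}\label{eq:master}
 \Phi_{\ell,k}\le\Psi(Y)-\mu^{k-1}(q-\eta Y)\Lambda,\qquad
 \eta:=\begin{cases}p/\mu^2,&k\text{ odd},\\
 (1+\mu)/(\mu s),&k\text{ even}.\end{cases}
\end{equation}
Here $\eta\le3$, so $q-\eta Y\ge1/2-1/3$ and $\Phi_{\ell,k}<\Psi(Y)$.

Expanding the definition of $\Psi$,
\[
 \Psi(t)=\Psi(0)+E\sum_{j=1}^{m-1}\mu^{k+1-2j}t^j-Ct^m,\qquad
 E:=U_\ell-\mu^2U_{\ell-2},\quad
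 C:=\mu^{k+3-2m}U_{\ell-2}-\varepsilon a^{\ell+1}.
\]
If $C\le0\le E$, then $\Psi$ is nondecreasing on $[0,Y_0]$. If $E\le0$, then
$(\Psi(t)-\Psi(0))/t^m$ is nondecreasing for $t>0$. In both cases
$\Psi(Y)\le\max\{\Psi(0),\Psi(Y_0)\}$, and we are done.

It remains to treat $E,C>0$. Every term of $\Psi$ other than $-Ct^m$ is convex.
Comparing with the chord over $[0,Y_0]$, and using
$(m-1)Y_0^{m-2}\le\mu^{2m-4}$ and \eqref{eq:Lambda}, we get
\[
 \Psi(Y)-\max\{\Psi(0),\Psi(Y_0)\}
 \le CY(Y_0^{m-1}-Y^{m-1})
 \le\mu^{k-1}U_{\ell-2}Y(Y_0-Y)\le\mu^{k-1}(1-a)\Lambda.
\]
By \eqref{eq:master} it suffices to prove $q-\eta Y>1-a$. This follows from
$\eta<s/a$, because
\[
 q-\frac saY=\mu^2-\frac\mu aY\ge\mu^2-\frac\mu aY_0=\frac{\mu^2}s=1-a.
\]
For odd $k$ we have $\eta<0.5/0.62^2<15/8<s/a$. For even $k$, the inequalities
$C>0$ and $U_{\ell-2}\le a^{\ell-2}$ force $a<\mu$, so $a<2/3<\mu$. Using
$s^2=s+a\mu$, we find
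\[
 \mu s^2-(1+\mu)a=\mu^2(1+a)-a>\frac{4-5a}9>0,
\]
which is again $\eta<s/a$.
\end{proof}

\section{Proof of Theorem~\ref{thm:profile}}\label{sec:profile}

Write $D_\ell:=\Phi_{\ell,\ell}$, $F_\ell:=F_{\ell,\ell}$, $c:=\sqrt p$ and
$b:=\sqrt q$. The clique and the co-clique of edge density $p$ have
$D_\ell=F_\ell(c)$ and $D_\ell=F_\ell(b)$. So we must show that every generic
$W$ satisfies
\begin{equation}\label{eq:goal}
 D_\ell<\max\{F_\ell(c),F_\ell(b)\}\qquad(\ell\ge2).
\end{equation}
Exchanging the colors if necessary, we assume $q\ge1/2$, so that
\eqref{eq:constants} holds. Lemma~\ref{lem:small} settles the case
$\mu<\hat c$. For the rest of the section we therefore assume
\[
 \hat c\le\mu<b,\qquad a:=\hat\mu\le c,
\]
and we put $\theta:=\lambda\mu$. Recall that $Z=\theta^2/(\lambda+\mu)$.

\subsection{Short paths and the diagonal recursion}

\begin{lemma}\label{lem:short}
The following hold.
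\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
 \item $\max\{Z,\psi(b)\}\le\min\{\psi(\mu),\psi(c)\}$.
 \item If $s\ge1$ and $Z\le s(s-1)^2$, then $\theta\le s(s-1)$. In particular,
 $\theta\le c\hat c$.
 \item $D_2<pq-\psi(\mu)\le F_2(b)$ and $D_3<F_3(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\psi(b)=pq/(1+b)\le pq/(1+c)=\psi(c)=\psi(\hat c)$. Since $\psi$
is unimodal and $\hat c\le\mu\le b$, also $\psi(b)\le\psi(\mu)$. By
Lemma~\ref{lem:loss}(iii), it remains to show
\begin{equation}\label{eq:key}
 \psi(\mu)-\psi(c)\le\frac{1-a}{a}L_1.
\end{equation}
Factoring the quadratic \eqref{eq:conjugate} with $t=a$ gives
\[
 \psi(\mu)-\psi(c)=\psi(a)-\psi(c)
 =(c-a)(a^2+ac+c^2-a-c)=(c-a)(c-\mu)(c+a+\mu-1).
\]
This is nonpositive if $\mu\ge c$. If $\mu<c$, it is at most
$(c-a)(c^2-\mu^2)\le(c-a)Y\le Y(p-a^2)/(2a)$, and
Lemma~\ref{lem:loss}(iv) gives \eqref{eq:key}.

(ii) Let $\sigma>1$ satisfy $\sigma(\sigma-1)=\theta$. By
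Lemma~\ref{lem:loss}(iii), $(\lambda+\mu)(\lambda+\mu-1)\le\theta$, so
$\lambda+\mu\le\sigma$. Hence $Z\ge\sigma(\sigma-1)^2$, which gives
$\sigma\le s$. For the last claim take $s=s_c$ and use (i).

(iii) By \eqref{eq:initial} and \eqref{eq:gamma23},
$r_2=p-\psi(\mu)-L_1$. So \eqref{eq:recursion} gives
\[
 D_2\le Yr_2+\mu^3\gamma_2=pq-\psi(\mu)-YL_1<pq-\psi(\mu)\le pq-\psi(b)=F_2(b).
\]
Similarly, using $L_3\le pL_1$,
\[
 D_3\le Y(\mu^2\gamma_3+L_3)+\mu^4\gamma_3\le pq\,\psi(\mu)-(\mu^2-pq)L_1.
\]
Note that $F_3(c)=pq\,\psi(c)$. If $\mu\ge c$, then $\psi(\mu)\le\psi(c)$ and
$\mu^2>1/4\ge pq$, so $D_3<F_3(c)$. If $\mu<c$, then both $a$ and $\mu$ are at
least $\hat c$, and one of them is at least $2/3$. Thus
$a\mu^2>\frac23\cdot0.62^2>\frac14\ge pq$. Equivalently,
$\mu^2-pq>pq(1-a)/a$, and \eqref{eq:key} gives $D_3<F_3(c)$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
If $j\ge4$ and $\omega\ge\max\{pY,qX\}$, then
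\[
 D_j\le\omega D_{j-2}+(pq-\omega)Z\theta^{j-3}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pointwise} we can write $u_{j-2}=\lambda^{j-1}f+u'$ and
$v_{j-2}=\mu^{j-1}g+v'$ with $u',v'\ge0$, and then
\[
 u_j\le p\lambda^{j-1}f+Xu',\qquad v_j\le q\mu^{j-1}g+Yv'.
\]
Expand $D_{j-2}=\ip{u_{j-2}}{v_{j-2}}$ into four nonnegative terms. In the
resulting bound for $D_j$, the term $\theta^{j-1}\ip fg=Z\theta^{j-3}$ is
multiplied by $pq$. The other three are multiplied by $pY$, $qX$ and $XY$,
each of which is at most $\omega$.
\end{proof}

For comparison, \eqref{eq:identities} and \eqref{eq:U-closed} show that, for
$t\in\{b,c\}$ and $j\ge4$,
\begin{equation}\label{eq:F-diagonal}
 F_2(t)=pq-\psi(t),\qquad
 F_j(t)=\bigl(pq-(t\hat t)^2\bigr)F_{j-2}(t)+\psi(t)(t\hat t)^{j-1}.
\end{equation}

\subsection{Odd lengths}

\begin{lemma}\label{lem:odd}
If $\ell\ge3$ is odd, then $D_\ell<F_\ell(c)$.
\end{lemma}

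\begin{proof}
The case $\ell=3$ is in Lemma~\ref{lem:short}. Let $\ell\ge5$ and
$\xi:=\theta/(c\hat c)\le1$. By \eqref{eq:U-closed}, for odd $j$,
\begin{equation}\label{eq:F-odd}
 F_j(c)=c(c\hat c)^j\,\frac{1-\alpha^{j+1}}{1+\alpha}
 \ge\alpha(1-\alpha)(c\hat c)^j.
\end{equation}
If $\xi\le\alpha$, then
$D_\ell\le\|u_\ell\|_2\|v_\ell\|_2\le\theta^\ell
\le\alpha^\ell(c\hat c)^\ell<F_\ell(c)$, because $\alpha^2<1-\alpha$.

Suppose $\xi\ge\alpha$. The value $\omega=pq-\theta^2=pY+\mu^2X=qX+\lambda^2Y$
is positive and is allowed in Lemma~\ref{lem:diagonal}. By induction and
$Z\le\psi(c)$,
\[
 D_\ell<(pq-\theta^2)F_{\ell-2}(c)+\psi(c)\theta^{\ell-1}.
\]
Subtract \eqref{eq:F-diagonal}, and use \eqref{eq:F-odd} together with
$\psi(c)=c^2\hat c(1-\alpha)$. This gives
\[
 D_\ell-F_\ell(c)<\psi(c)(c\hat c)^{\ell-1}(1-\xi^2)
 \sum_{i=0}^{(\ell-3)/2}(\alpha^{2i}-\xi^{2i})\le0.\qedhere
\]
\end{proof}

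\subsection{Even lengths}

The co-clique of measure $b$ has red spectral radius $\hat b$. By
\eqref{eq:identities},
\begin{equation}\label{eq:bhat}
 p=\hat b^2+(s_b-1)^2\le2\hat b^2.
\end{equation}

\begin{lemma}\label{lem:even-large}
If $\ell=2m\ge4$ and $\lambda\ge\hat b$, then
$D_\ell<\max\{F_\ell(b),F_\ell(c)\}$.
\end{lemma}

\begin{proof}
Define $s>1$ by $s(s-1)^2=\max\{Z,\psi(b)\}$, and put $T:=s^2(s-1)^2$. By
Lemma~\ref{lem:short},
\[
 (b\hat b)^2\le T\le(c\hat c)^2,\qquad \theta^2\le T,\qquad Z\le T/s,\qquad
 D_2<pq-T/s.
\]
We check that $\omega=pq-T$ is allowed in Lemma~\ref{lem:diagonal}. First,
$T\le(c\hat c)^2\le p\mu^2$ gives $\omega\ge pY>0$. Next, let $\sigma>1$
satisfy $\sigma(\sigma-1)=b\lambda$. Since $\lambda\ge\hat b$, we have
$\sigma\ge s_b$. We also have $(b+\lambda)(b+\lambda-1)\ge b\lambda$ by
\eqref{eq:conjugate}, so $b+\lambda\ge\sigma$. As $\mu\le b$,
\[
 Z\le\frac{b^2\lambda^2}{b+\lambda}\le\sigma(\sigma-1)^2,\qquad
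 \psi(b)\le\sigma(\sigma-1)^2.
\]
Thus $s\le\sigma$ and $T\le q\lambda^2$, that is, $\omega\ge qX$.

Lemma~\ref{lem:diagonal} now gives $D_j\le(pq-T)D_{j-2}+(s-1)T^{j/2}$ for
$j\ge4$. Iterating,
\[
 D_\ell<\Theta(T):=(pq-T)^{m-1}\Bigl(pq-\frac Ts\Bigr)
 +(s-1)T^2\sum_{i=0}^{m-2}T^i(pq-T)^{m-2-i}.
\]
Regard $s$ as an increasing function of $T$ on the interval
$[(b\hat b)^2,(c\hat c)^2]$, which lies in $[pq/2,pq]$ by \eqref{eq:bhat} and
\eqref{eq:constants}. By \eqref{eq:F-diagonal}, the values of $\Theta$ at the
endpoints are $F_\ell(b)$ and $F_\ell(c)$. It suffices to show that $\Theta$ is
convex on this interval.

From $\mathrm dT/\mathrm ds=2s(s-1)(2s-1)$ we get
\[
 \frac{\mathrm d}{\mathrm dT}\frac Ts=\frac1{2s}+\frac1{2(2s-1)},\qquad
 \frac{\mathrm d}{\mathrm dT}\bigl((s-1)T^2\bigr)
 =2(s-1)T+\frac T2\Bigl(\frac1s+\frac1{s-1}\Bigr)^{-1}.
\]
The first derivative is positive and decreasing, and the second is positive and
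increasing. So the first term of $\Theta$ is a product of nonnegative,
decreasing, convex functions, and hence is convex. With $x:=T-pq/2\ge0$, the sum
in the second term is
\[
 \frac{(pq/2+x)^{m-1}-(pq/2-x)^{m-1}}{2x},
\]
a polynomial in $x$ with nonnegative coefficients. So the second term is a
product of nonnegative, nondecreasing, convex functions, and is convex too.
\end{proof}

\begin{lemma}\label{lem:even-small}
If $\ell=2m\ge4$ and $\lambda\le\hat b$, then $D_\ell<F_\ell(b)$.
\end{lemma}

\begin{proof}
Put $\xi:=\mu/b<1$. We first show that
\begin{equation}\label{eq:gamma-even}
 \gamma_\ell\le\bigl(1+m(1-\xi)\bigr)U_\ell(b).
\end{equation}
Let $\lambda':=\max\{\lambda,\sqrt{p/2}\}$, $x:=\sqrt{p-\lambda'^2}$ and
$\delta:=\lambda'-x$. The spectrum of $R$ lies in $[-x,\lambda']$, since a
negative eigenvalue has square at most $\min\{\lambda^2,X\}$. By
\eqref{eq:bhat}, $\lambda'\le\hat b$ and $0\le\delta\le\hat b-(s_b-1)=1-b$.

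Let $A_j$ be the moments of the probability measure on $\{-x,\lambda'\}$ that
has the same mean as $\nu$. Since $t^\ell$ is convex, $\gamma_\ell\le A_\ell$.
These moments satisfy
\[
 A_0=1,\qquad A_1=1-\mu,\qquad
 A_{j+2}=\delta A_{j+1}+\frac{p-\delta^2}2A_j.
\]
The numbers $A'_j:=U_j(b)+(b-\mu)U_{j-1}(b)$ satisfy the same relations with
$1-b$ in place of $\delta$, and $A'_{j+1}\ge(1-b)A'_j\ge0$. Hence
$tA'_{j+1}+\frac12(p-t^2)A'_j$ is nondecreasing for $0\le t\le1-b$, and
induction gives $A_j\le A'_j$ for all $j$. Finally, the explicit sum in
\eqref{eq:F} gives
\[
 bU_{2m-1}(b)=\sum_{j=1}^m\binom{2m-j}{j-1}b^j(1-b)^{2m-j}\le mU_{2m}(b),
\]
because $\binom{2m-j}{j-1}\big/\binom{2m-j}{j}=j/(2m-2j+1)\le m$. This proves
\eqref{eq:gamma-even}.

Next we show that
\begin{equation}\label{eq:blue-even}
 \Phi_{\ell,2j}\le b^{2j+1}\xi^j\gamma_\ell\qquad(j\ge2).
\end{equation}
As $\ell$ is even, Lemma~\ref{lem:two-blue} gives
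$\Phi_{\ell,2}\le\mu^2\gamma_\ell$. By \eqref{eq:recursion} and
Lemma~\ref{lem:short}(i),
\[
 \Phi_{\ell,4}\le\mu^2(Y+\mu^3)\gamma_\ell=\mu^2\bigl(q-\psi(\mu)\bigr)\gamma_\ell
 \le\mu^2b^3\gamma_\ell,
\]
which is the case $j=2$. For $j\ge3$, induction and \eqref{eq:recursion} give
$\Phi_{\ell,2j}\le b^{2j+1}\xi^{j-1}(1-\xi^2+\xi^{j+2})\gamma_\ell$. Now
$\xi^2\ge\hat c^{\,2}/q=1/(1+\alpha^2)>3/4$, so
\[
 1-\xi^2+\xi^{j+2}\le1-\xi^2+\xi^4=\xi+(1-\xi)(1-\xi^2-\xi^3)\le\xi.
\]
This proves \eqref{eq:blue-even}. Combining it with \eqref{eq:gamma-even} and
Bernoulli's inequality,
\[
 D_\ell\le\xi^m\bigl(1+m(1-\xi)\bigr)F_\ell(b)
 \le\bigl(\xi(2-\xi)\bigr)^mF_\ell(b)<F_\ell(b).\qedhere
\]
\end{proof}

Lemma~\ref{lem:short}(iii) and Lemmas~\ref{lem:odd}--\ref{lem:even-small}
establish \eqref{eq:goal} for every $\ell\ge2$. This proves
Theorem~\ref{thm:profile}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

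\begin{proof}
The case $(\ell,k)=(1,2)$ is \cite[Theorem~1.1]{Deng}. In the other cases the
lower bounds come from \eqref{eq:F} when $\ell\ge2$, and from any graphon with
$u_1=1/(k+1)$ when $\ell=1$. For the upper bounds we may assume $0<p<1$.

\medskip\noindent\emph{Case 1: $\ell\ge3$.}
Let $W$ be generic. Exchanging the colors, and $\ell$ with $k$, we may assume
$q\ge1/2$. By Lemmas~\ref{lem:small} and~\ref{lem:large}, some clique or
co-clique has strictly larger $P_{\ell,k}$-density than $W$. This gives the
value and the statement about extremal graphons.

\medskip\noindent\emph{Case 2: $\ell=2$.}
Put $M_k:=\max_aF_{k,2}(a)=\max_aa^{k+1}(1-a)=(k+1)^{k+1}/(k+2)^{k+2}$. We
prove by induction that $\Phi_{2,k}\le M_k$ for all $W$, with strict inequality
for generic $W$. For $k=2$ this follows from Theorem~\ref{thm:profile}.

Let $k\ge3$. We claim that $\Phi_{2,k-2}\le3M_k$. For $k\ge4$, the maximum
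defining $M_{k-2}$ is attained at some $a\ge3/4$, so
$\Phi_{2,k-2}\le M_{k-2}\le\frac{16}9M_k$. For $k=3$, note that
$q\le\mu\le\sqrt q$ gives $1-\mu\le p$ and $\psi(\mu)\ge q^2p/2$. By
\eqref{eq:recursion}, every graphon therefore satisfies
\[
 \Phi_{1,2}\le Yp+\mu^3(1-\mu)\le p\bigl(q-\psi(\mu)\bigr)
 \le pq-\frac{(pq)^2}2\le\frac7{32}<\frac{768}{3125}=3M_3.
\]
Exchanging the colors proves the claim.

Now \eqref{eq:recursion} and \eqref{eq:gamma23} give
\[
 \Phi_{2,k}\le3M_kY+\mu^{k+1}(1-Y-\mu)\le M_k\bigl(3Y+(1-Y)^{k+2}\bigr).
\]
We have $0\le Y\le q-q^2\le1/4$. The last bracket is convex in $Y$, equals $1$
at $Y=0$, and is at most $3/4+(3/4)^5<1$ at $Y=1/4$. Hence
$\Phi_{2,k}\le M_k$, with strict inequality when $Y>0$.

\medskip\noindent\emph{Case 3: $\ell=1$ and $k\ne2$.}
Let $\kappa$ be the spectral measure of $B$ at the vector $\one$. It is a
probability measure with mean $q$, and
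\[
 \Phi_{1,k}=\int t^k(1-t)\dd\kappa.
\]
It is supported on $[-1/2,\mu]$, because
$\ip\phi{B\phi}\ge-2\int\phi^+\int\phi^-\ge-\frac12\|\phi\|_2^2$ for every
$\phi$. On $[0,1]$ the integrand is at most $k^k/(k+1)^{k+1}$. On $[-1/2,0]$ it
is nonpositive for odd $k$, and for $k\ge6$ it is at most
\[
 \frac32\cdot2^{-k}\le\frac1{3(k+1)}\le\frac{k^k}{(k+1)^{k+1}}.
\]

Only $k=4$ remains, where the claimed value is $256/3125=0.08192$. If $B$ has
no eigenvalue below $-0.48$, the same argument applies, since
$0.48^4\cdot1.48<0.08$. Otherwise $\mu-\mu^2\ge Y>0.48^2$, so $\mu<0.64$. In
this case we use
\[
 t^4(1-t)\le0.08-0.03t\qquad(-1/2\le t\le0.64).
\]
On $[-1/2,0]$ the left side is convex and the inequality holds at both
endpoints. On $[0,0.64]$ the left side is at most $0.64^4\cdot0.36<0.0604$ and
the right side is at least $0.0608$. Integrating gives
$\Phi_{1,4}\le0.08-0.03q<256/3125$.
\end{proof}

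\section{Declaration on the use of AI}

The proofs and the text of this paper were produced by an AI system. No step
relies on a computer calculation.

\end{document}
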